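\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\FF}{\mathbb F}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cfk}{\mathcal{CFK}}
\newcommand{\cfl}{\mathcal{CFL}}
\newcommand{\hfh}{\widehat{HF}}
\newcommand{\hfk}{\widehat{HFK}}
\newcommand{\bsa}{BSA}
\newcommand{\poly}{\mathrm{Poly}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\mm}{\mathfrak m}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title[Link Floer complexes and bordered invariants]{Link Floer complexes do not determine the bordered Heegaard Floer homology of link complements}
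\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct arbitrarily large families of two-component links in $S^3$ which have the same full link Floer complex, but whose $(1,-3)$-surgeries have Heegaard Floer homologies of pairwise different ranks. It follows that the link Floer complex determines the bordered-sutured invariant of the complement of every $h$-component link if and only if $h=1$. We also show that the knot Floer homology of a satellite is not determined by the companion together with the link Floer complex of the pattern link.
\end{abstract}
\maketitle

\section{Introduction}
Let $L\subset S^3$ be an oriented link with $h$ components and integer framing $\Lambda$. Hockenhull \cite[Theorem 1]{Hoc18} identifies the bordered-sutured multi-module $\bsa(S^3-L,\Lambda)$ with a multi-module $\poly(L,\Lambda)$, whose operations count holomorphic polygons in closed Heegaard multi-diagrams.

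The natural strengthening of this theorem would replace the polygons by the discs counted in the link Floer complex $CFL^-(L)$ of \cite{OS08a}. For $h=1$ this is a theorem of Lipshitz, Ozsv\'ath and Thurston \cite[Chapter 11]{LOT18}. For general $h$ it is announced in the introduction to \cite{Hoc18} as the subject of a sequel. So is a formula for the knot Floer homology of a satellite in terms of the Floer complexes of the companion and the pattern link. We show that both of these statements fail. The identification of $\poly$ with $\bsa$ is not affected.

We write $\cfl(L)$ for the full link Floer complex over $\FF[U_1,V_1,\dots,U_h,V_h]$, where $\FF=\FF_2$, with its absolute Maslov and Alexander gradings. Its graded homotopy type is equivalent to the graded, multi-filtered homotopy type of $CFL^-(L)$. Our main result is the following.

\begin{thm}\label{main}
For every $m$ there are oriented two-component links $L_1,\dots,L_m\subset S^3$, of linking number zero, such that:
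\begin{enumerate}
\item the complexes $\cfl(L_i)$ are all graded homotopy equivalent; and
\item the numbers $\dim\hfh(S^3_{1,-3}(L_i))$ are pairwise distinct.
\end{enumerate}
\end{thm}

This settles the question for every number of components.

\begin{cor}\label{bordered}
For every $h\ge2$ and every $m$, there are $h$-component links $L_1,\dots,L_m\subset S^3$ with graded homotopy equivalent link Floer complexes such that, for each $\Lambda\in\mathbb Z^h$, no two of the multi-modules $\poly(L_i,\Lambda)\simeq\bsa(S^3-L_i,\Lambda)$ are quasi-isomorphic, even as ungraded modules. Thus $CFL^-(L)$ and $\Lambda$ determine these multi-modules for all $h$-component links if and only if $h=1$.
\end{cor}

If $P$ is a knot in an unknotted solid torus, its \emph{pattern link} is the union of $P$ with the core of the complementary solid torus.

\begin{thm}\label{satellite}
For every $m$ there are patterns $P_1,\dots,P_m$ whose pattern links have graded homotopy equivalent link Floer complexes, but for which the numbers $\dim\hfk(P_i(T_{4,5}))$ are pairwise distinct.
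\end{thm}

\subsection{Motivation}
The link surgery formula of Manolescu and Ozsv\'ath \cite{MO10} is built from $\cfl(L)$, some `flip' equivalences between its localisations, and higher homotopies. For a knot in $S^3$ the flip is unique up to homotopy. For knots in other three-manifolds it is carried as additional data \cite{HL19,Han23}. For a two-component link in $S^3$, the flip along one component is ambiguous by an automorphism of the Floer complex of the other. Theorem \ref{main} shows that the additional data cannot be recovered from $\cfl(L)$.

The closest earlier results go in the positive direction. Chen, Zemke and Zhou \cite{CZZ24} show that for a two-component L-space link, the Alexander polynomials of the link and its sublinks determine $\cfl(L)$, and also the part of Zemke's surgery bimodule \cite{Zem21} which computes satellites. In \cite{CZZ26} they extend this to the whole bimodule, subject to an equivariance statement. We use their formality theorem and their surgery description of satellites.

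Our examples come from the following mechanism. The torsion of $HFK^-(K)$ is a sum of modules $\FF[U]/U^\ell$, which we call \emph{bars}. Tie $K$ into one component of a fixed link, and replace that component by its Whitehead double. In the link Floer complex of the result, each long bar falls apart into two end pieces and a number of identical middle pieces. The complex remembers how many pieces there are, but not which belonged to the same bar. Surgery upon the other component can detect this lost information. For knots, the corresponding loss of information is visible in Hedden's calculation for Whitehead doubles \cite{Hed07}.

\subsection{Organisation}
Section \ref{algebra} fixes notation and states the results on link surgery which we need. In Section \ref{doubles} we compute the link Floer complexes of the doubled links. In Section \ref{companions} we construct knots whose bars these complexes cannot tell apart. Section \ref{proofs} finds a surgery which does tell them apart, and proves the theorems.

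\section{Algebraic background}\label{algebra}

\subsection{Link Floer complexes}
The variables $U_i$ and $V_i$ have Maslov grading $\gr_w$ equal to $-2$ and $0$, and Alexander grading $A_i$ equal to $-1$ and $1$. For a knot we put $R=\FF[U,V]$ and $\gr_z=\gr_w-2A$. Connected sum corresponds to tensor product over the variables of the component concerned. If $g=\sum g_dt^d\in\NN[t^{\pm1}]$, then $g\cdot C$ denotes the sum over $d$ of $g_d$ copies of $C$, with Maslov grading raised by $d$. We write $|g|$ for the value of $g$ at $t=1$.

We freely replace complexes by quasi-isomorphic ones. Polynomial rings have finite global dimension, so quasi-isomorphic free complexes are homotopy equivalent, and tensoring with a free complex preserves quasi-isomorphisms.

The \emph{square} $\square$ is the free resolution of $R/(U,V)$ given by
$$\partial x_1=Vx_2+Ux_3,\qquad \partial x_2=Ux_4,\qquad \partial x_3=Vx_4,$$
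with $x_1$ and $x_4$ in bigrading $(0,0)$.

The complex of a two-component L-space link is quasi-isomorphic to its homology, and this module is determined by the $H$-function \cite[Section 1.1]{CZZ24}. We need two standard instances (see \cite{CZZ24,GLM18}).
\begin{itemize}
\item For the positive torus link $T_{2,2n}$, the module $H_n$ over $\FF[U,V,U',V']$ is spanned by the monomials $\xi_1^a\xi_2^b\zeta_1^c\zeta_2^d$ with $a+b-c-d=n$, where
$$U=\xi_1\zeta_1,\quad V=\xi_2\zeta_2,\quad U'=\xi_1\zeta_2,\quad V'=\xi_2\zeta_1.$$
Its generators $e_i=\xi_1^i\xi_2^{n-i}$, for $0\le i\le n$, have both Alexander gradings equal to $n/2-i$. They satisfy $Ue_i=V'e_{i+1}$ and $U'e_i=Ve_{i+1}$.
\item The pattern link of the positively clasped Whitehead double is an L-space link. Its $H$-function differs from that of the unlink only in that $H(0,0)=1$. Its module is therefore the ideal $\mm=(U',V',U_D,V_D)$ in the module of the unlink,
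$$S=\FF[U',V',U_D,V_D]/(U'V'+U_DV_D).$$
\end{itemize}

\subsection{Bars}
A finitely generated bigraded free complex over $\FF[U]$ is homotopy equivalent to a sum of copies of $\FF[U]$ and of complexes $\FF[U]\xrightarrow{U^\ell}\FF[U]$ with $\ell\ge1$. We call the latter \emph{bars of length $\ell$}.

\begin{defn}
A knot $K\subset S^3$ is \emph{locally trivial} if $\cfk(K)\simeq R\oplus N$, where $R$ is generated in bigrading $(0,0)$. In this case $U^{-1}N$ and $V^{-1}N$ are contractible. We put
$$\beta_\ell(K)=\sum t^{d}\in\NN[t^{\pm1}],$$
where the sum is over the bars of $N/V$ of length at least $\ell$, and $d$ is the $\gr_z$-grading of the homology of the bar.
\end{defn}

This makes sense because $\gr_z(U)=0$. By conjugation symmetry, the bars of $N/U$, graded by $\gr_w$, give the same polynomials.

The tensor product of bars of lengths $\ell,\ell'$ and gradings $d,d'$ is a sum of two bars of length $\min(\ell,\ell')$, in gradings $d+d'$ and $d+d'+1$. This has two consequences. First, for locally trivial $K_1$ and $K_2$ the sum $K_1\#K_2$ is locally trivial, and
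\begin{equation}\label{multiplicative}
1+(1+t)\beta_\ell(K_1\#K_2)=\bigl(1+(1+t)\beta_\ell(K_1)\bigr)\bigl(1+(1+t)\beta_\ell(K_2)\bigr).
\end{equation}
Second, let $C$ be the complex of a knot in a rational homology sphere. Let $r(C)$ be the total number of free summands in $C/U$ and $C/V$, and let $\gamma_\ell(C)$ be the total number of their bars of length at least $\ell$. Then
\begin{equation}\label{dimension}
w(K,C):=\dim H_*\bigl((N\otimes_RC)/U\oplus(N\otimes_RC)/V\bigr)=\sum_{\ell\ge1}\bigl(r(C)+2\gamma_\ell(C)\bigr)\,|\beta_\ell(K)|.
\end{equation}

\subsection{The link surgery formula}
Let $L\cup E\subset S^3$ be an oriented link, with an integer framing upon $E$, and let $Y$ be the result of surgery on $E$. The surgery formula of \cite{MO10}, in the form given by Zemke \cite{Zem21,Zem23}, provides a hypercube of complexes $\cX(L;E)$ over the variables of $L$, indexed by $\varepsilon\in\{0,1\}^{|E|}$.

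The complex at $\varepsilon$ is $\cfl(L\cup E)$, with $V_i$ inverted whenever $\varepsilon_i=1$. It is completed by allowing power series in the $U_iV_i$ and taking the direct product over the Alexander gradings $\mathbf s$ of $E$. An edge in direction $i$ carries a map $v+h$. Here $v$ is localisation at $V_i$, and $h$ is localisation at $U_i$ followed by a homotopy equivalence. The map $h$ is linear over the variables of the other components. It shifts the Alexander multi-grading by the $i$th column of the linking matrix, and is homogeneous in each Alexander grading.

We use the following properties.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $\cX(L;E)$ is homotopy equivalent to the completion of $\cfl(Y,L)$ \cite[Section 1.4]{Zem23}.
\item\label{S2} If $Y$ is a rational homology sphere, this equivalence is graded. The gradings of $(Y,L)$ are obtained from $\gr_w$ and the Alexander gradings of the components of $L$ on $\cfl(L\cup E)$ by adding corrections, which depend only on $\varepsilon$, $\mathbf s$ and the linking matrix. The corrections make $v$ and $h$ lower the Maslov grading by one and preserve the Alexander gradings, for every $\mathbf s$. The Alexander grading of a component having linking number zero with each component of $E$ needs no correction \cite[Section 10]{Zem23}.
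\item\label{S3} Connected sum along components which are not surgered corresponds to the tensor product of hypercubes over $R$. Tying a knot $K$ into a component $c\subset E$ gives a box tensor product $\cX(K)\boxtimes\mathcal M$ over Zemke's surgery algebra. Here $\mathcal M$ is a type $A$ module independent of $K$, whose part in idempotent $0$ is the $R$-module $\cX(L\cup c;E-c)$. The type $D$ structure $\cX(K)$ consists of $\cfk(K)$ in idempotent $0$, one generator in idempotent $1$, and the maps $v,h$ of $K$ between them. These identifications respect the gradings. See \cite[Section 1.3]{Zem21} and \cite[Theorem 1.6]{Zem23}.
\end{enumerate}
A link Floer complex is finite-dimensional in each multi-grading. Hence a graded equivalence between completions restricts to one between the complexes themselves.

\section{Whitehead doubles of link components}\label{doubles}
Throughout this section $K'\cup J\subset S^3$ is a link, where $K'$ is a knot and $J$ is a knot or empty. We put $C'=\cfl(K'\cup J)$. The variables $U,V$ and the grading $A$ belong to $K'$, while $U_J,V_J$ and $A_J$ belong to $J$. We also fix a locally trivial knot $K$, with $\cfk(K)\simeq R\oplus N$.

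\subsection{Splitting off the acyclic summand}
Let $P$ be a pattern with pattern link $P\cup c'$, and let $c$ be a positive meridian of $c'$. Thus $c\cup c'\cup P$ is the connected sum of a Hopf link with the pattern link. Give $c'$ the framing $0$, and put
$$\cY_P=\cX(c\cup P;c').$$
Now take the connected sum of $c$ with $K\#K'$, and give the resulting component the framing $n$. Sliding $P$ over this component and cancelling it against $c'$ shows that surgery on the two gives the link
$$P(K\#K',n)\cup J\subset S^3,$$
where $P(\,\cdot\,,n)$ is the $n$-twisted satellite (cf.\ \cite[Section 2]{CZZ24}).

\begin{prop}\label{splitting}
The hypercube of this surgery description is graded homotopy equivalent to the direct sum of the hypercube for $P(K',n)\cup J$ and $N\otimes_RC'\otimes_R\cY_P$.
\end{prop}
\begin{proof}
The maps $v$ and $h$ of $K$ factor through localisations, so they are null-homotopic on $N$. On the summand $R$, gradings force them to agree with the maps of the unknot $O$. Hence $\cX(K)\simeq\cX(O)\oplus N$, with $N$ supported in idempotent $0$. By \ref{S3}, the first summand contributes the hypercube for $K=O$. The second contributes the tensor product of $N$ with the face of that hypercube on which $c$ is not surgered. By \ref{S3} again, this face is $C'\otimes_R\cY_P$.
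\end{proof}

Taking $K'=O$ and $J=\varnothing$ recovers a known fact (cf.\ \cite{KP18}): if $P(O,0)$ is unknotted, then $P(K,0)$ is locally trivial. We will use this for $(k,1)$-cables.

\subsection{The doubling formula}
Write $D(\,\cdot\,,n)$ for the $n$-twisted positively clasped Whitehead double, and omit $n$ when it is zero. The variables of the doubled component are $U_D,V_D$, and $\square_D$ is the square over these variables.

\begin{thm}\label{formula}
There is a graded homotopy equivalence
$$\cfl\bigl(D(K\#K',n)\cup J\bigr)\simeq\cfl\bigl(D(K',n)\cup J\bigr)\ \oplus\ \square_D\otimes_\FF\bigl((N\otimes_RC')/U\oplus(N\otimes_RC')/V\bigr).$$
The two quotients are regarded as complexes over $\FF[U_J,V_J]$ supported in $A_D=0$. They are graded by $(\gr_w,A_J)$ and $(\gr_w-2A,A_J)$ respectively, up to overall shifts which do not depend on $K$.
\end{thm}
\begin{proof}
We compute $\cY_P$ for the Whitehead pattern. Let $s\in\frac12+\mathbb Z$ be the Alexander grading of $c'$, whose variables are $U',V'$. As $c'$ has framing zero, $\cY_P$ is a product of mapping cones $\cY_s$, one for each $s$.

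In grading $s$, the module $H_1$ is free of rank one over $R$. Its generator is $(V')^je_0$ if $s=j+\frac12$, and $(U')^je_1$ if $s=-j-\frac12$, where $j\ge0$. By symmetry, $H_1$ is also free over $\FF[U',V']$. Taking tensor products over the latter ring, we find that $\cfl(c\cup c'\cup P)\simeq H_1\otimes\mm$, and that the sequence
$$0\longrightarrow H_1\otimes\mm\overset{\iota}{\longrightarrow}H_1\otimes S\longrightarrow H_1/(U',V')\longrightarrow0$$
is exact. In each grading $s$ the middle term is a copy of
$$S'=R[U_D,V_D]/(UV+U_DV_D).$$
The last term is $R/U$ for $s=\frac12$, is $R/V$ for $s=-\frac12$, and is zero otherwise. The variables $U_D$ and $V_D$ act on it by zero.

The inclusion $\iota$ becomes an isomorphism when $U'$ or $V'$ is inverted. So, in the derived category, $v=\bar v\iota$ and $h=\bar h\iota$ for maps $\bar v,\bar h$ defined on $H_1\otimes S$. The localisations of this module at $V'$ and $U'$ are again copies of $S'$ in grading $s$, generated by $(V')^{s-1/2}e_0$ and $(U')^{-s-1/2}e_1$ respectively. The homotopy equivalence in the definition of $h$ induces a homogeneous automorphism of $S'$, which can only be the identity. Using $Ue_0=V'e_1$ and $U'e_0=Ve_1$, we conclude that on homology
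\begin{equation}\label{vh}
(\bar v,\bar h)=\begin{cases}\bigl(1,\ V(UV)^j\bigr)&\text{if }s=j+\frac12,\\ \bigl(U(UV)^j,\ 1\bigr)&\text{if }s=-j-\frac12.\end{cases}
\end{equation}
In the hypercube of Proposition \ref{splitting} the component $c$ is surgered, so $R$ is completed to $\FF[[U,V]]$. Over this ring $\bar v+\bar h$ is a quasi-isomorphism. Hence $\cY_s$ is quasi-isomorphic to the completed cokernel of $\iota$ in grading $s$.

Tensor with $N\otimes_RC'$, and resolve the trivial action of $U_D,V_D$ by $\square_D$. This gives the summands in the statement. Their completion in $U,V$ is immaterial, since powers of $U$ and $V$ act null-homotopically on $N$.

It remains to identify the gradings. For $s=\frac12$, the maps in \eqref{vh} are $1$ and $V$. By \ref{S2} they have the same degree, so $V$ has degree zero in the corrected gradings. The corrections on this summand are therefore independent of the Alexander grading $A$ of $c$. For $s=-\frac12$ it is $U$ which has degree zero. So the correction to $\gr_w$ is $-2A$ plus a constant, and the correction to $A_J$ is constant. The constants depend only on the linking matrix, and so not on $K$. Finally, $A_D$ needs no correction, and $S/\mm$ lies in $A_D=0$.
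\end{proof}

\begin{prop}\label{surgeryrank}
Suppose that $J$ is a knot and $p\ne0$ is an integer, and put $C''=\cfk(S^3_p(J),K')$. Then
$$\dim\hfh\bigl(S^3_{1,p}(D(K\#K')\cup J)\bigr)=\dim\hfh\bigl(S^3_{1,p}(D(K')\cup J)\bigr)+2\,w(K,C'').$$
\end{prop}
\begin{proof}
Let $Y=S^3_p(J)$. Repeat the proofs of Proposition \ref{splitting} and Theorem \ref{formula} with $J$ among the surgered components. The only change is that $C'$ is replaced by $\cX(K';J)$, which by \ref{S1} is equivalent to the completion of $C''$. We find that $\cfk(Y,D(K\#K'))$ is the sum of $\cfk(Y,D(K'))$ and $w(K,C'')$ squares, each centred in Alexander grading zero.

Both doubles bound genus one surfaces disjoint from $J$. For a null-homologous knot of genus at most one, the mapping cone formula \cite{OS08b} for $\hfh$ of $+1$-surgery truncates to $\widehat A_0$, the Alexander grading zero part of $\cfk/(U_DV_D)$. A square contributes to $\widehat A_0$ the elements $x_1,V_Dx_2,U_Dx_3,x_4$, of which only $x_1$ has nonzero differential. It therefore contributes $2$ to the dimension of the homology.
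\end{proof}

\subsection{What the link Floer complex forgets}
\begin{defn}
Two locally trivial knots are \emph{matched} if they have the same three polynomials $\beta_1$, $\beta_2$ and $\sum_{\ell\ge3}\beta_\ell$.
\end{defn}

\begin{prop}\label{forget}
Suppose that $C'$ has a free model on whose basis $A$ takes at most three consecutive values. If $K_1$ and $K_2$ are matched, then $\cfl(D(K_1\#K')\cup J)$ and $\cfl(D(K_2\#K')\cup J)$ are graded homotopy equivalent.
\end{prop}
\begin{proof}
Shift $A$ so that its values on the basis lie in $\{-1,0,1\}$. Write $C'/V=\bigoplus_sF_s$ according to $A$, so that $F_s$ is the free $\FF[U_J,V_J]$-complex spanned by the elements $U^{A(x)-s}x$ with $x$ in the basis and $A(x)\ge s$. Multiplication by $U$ preserves $(\gr_w-2A,A_J)$, and gives inclusions
$$0=F_2\subset F_1\subset F_0\subset F_{-1}=F_{-2}=\cdots.$$
Tensoring $C'/V$ with a bar of length $\ell$ gives $C'/(U^\ell,V)=\bigoplus_sF_s/F_{s+\ell}$. For $\ell\ge2$ this is
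$$F_1\oplus F_0\oplus F_{-1}^{\oplus(\ell-2)}\oplus F_{-1}/F_1\oplus F_{-1}/F_0\ \cong\ C'/(U^2,V)\oplus F_{-1}^{\oplus(\ell-2)}.$$
Summing over the bars of $N/V$, we obtain a graded equivalence
$$(N\otimes_RC')/V\simeq(\beta_1-\beta_2)\cdot C'/(U,V)\ \oplus\ \beta_2\cdot C'/(U^2,V)\ \oplus\ \Bigl(\sum_{\ell\ge3}\beta_\ell\Bigr)\cdot F_{-1}.$$
The right-hand side is the same for $K_1$ and $K_2$. The same argument applies to $(N\otimes_RC')/U$, since $V$ preserves $(\gr_w,A_J)$. The result follows from Theorem \ref{formula}.
\end{proof}

\section{Companions}\label{companions}
We now construct matched knots whose bars have different lengths. Put
$$\eta=1+t^{-1},\qquad\bar\eta=1+t.$$

\subsection{Sums of squares}
Let $\cG$ be the set of $g\in\NN[t^{\pm1}]$ for which some knot $G(g)\subset S^3$ has complex $R\oplus g\cdot\square$. Such a knot has $\beta_1=\eta g$, and $\beta_\ell=0$ for $\ell\ge2$. The unknot shows that $0\in\cG$.

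\begin{lem}\label{horner}
If $g\in\cG$ and $n\ge0$ is an integer, then $n+2\eta g$ and $n+2\bar\eta g$ belong to $\cG$.
\end{lem}
\begin{proof}
The twist knot $D(O,n)$ is alternating, with genus at most one, signature zero and determinant $4n+1$. Its complex is therefore $R\oplus n\cdot\square$ \cite{Pet13}. By Theorem \ref{formula}, the complex of $D(G(g),n)$ is $R\oplus g'\cdot\square$ for some $g'$. Its knot Floer homology in Alexander grading one has Poincar\'e polynomial $tg'$.

For a locally trivial companion and $n\ge0$, Hedden's formula \cite[Theorem 1.2]{Hed07} gives this polynomial as $t(n+2\sum_\ell\beta_\ell)$. Hence $g'=n+2\eta g$. Mirroring replaces $t$ by $t^{-1}$, which gives the other statement.
\end{proof}

Call a polynomial $f\in\QQ[\eta]$ \emph{admissible} if it is positive for all real $\eta\ge1$ and has at most one root, counted with multiplicity, in $0<\eta<1$.

\begin{lem}\label{realise}
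Let $f$ be admissible. For all sufficiently large $M$, there is a positive integer $c_0$ such that $c\,\bar\eta(1+\eta)^Mf\in\cG$ for every positive multiple $c$ of $c_0$.
\end{lem}
\begin{proof}
Write $F=(1+\eta)^Mf=\sum a_j\eta^j$. We first show that, for large $M$, no negative coefficient follows a positive one. The argument goes back to P\'olya; see \cite{Ave10} for a more general statement.

For this claim we may divide $f$ by a power of $\eta$, and so suppose that $f=\sum_{i=0}^df_i\eta^i$ with $f_0f_d\ne0$. Put $M'=M+d$, and write $(x)_i$ for the falling factorial. Then
$$a_j=\binom{M'}{j}p_M(j/M'),\qquad\text{where}\quad p_M(x)=\sum_if_i\frac{(M'x)_i\,(M'-M'x)_{d-i}}{(M')_d}.$$
The polynomials $p_M$ have degree at most $d$, and converge coefficientwise to $(1-x)^df(x/(1-x))$. This limit is nonzero at $0$, positive at $1$, and has at most one zero in $[0,1]$, which is simple. The same then holds for $p_M$ when $M$ is large, proving the claim.

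Put $\alpha_j=a_0+\dots+a_j$. Since $F$ is positive at $\eta=1$, there is a least $e$ with $\alpha_e>0$. Then $a_e>0$, so $a_j\ge0$ for $j>e$. We have $F=(\eta-1)F_1+\eta^eF_2$, where
$$F_1=-\sum_{j<e}\alpha_j\eta^j\qquad\text{and}\qquad F_2=\alpha_e+\sum_{j>e}a_j\eta^{j-e}$$
have non-negative coefficients. As $\bar\eta(\eta-1)=\eta$, it follows that $\bar\eta F=\eta F_1+\eta^e\bar\eta F_2$. This is a non-negative rational combination of the terms of the sequence
$$1,\ \eta,\ \dots,\ \eta^e,\ \eta^e\bar\eta,\ \eta^{e+1}\bar\eta,\ \dots,$$
each of which is $\eta$ or $\bar\eta$ times its predecessor. So, for sufficiently divisible $c$,
$$c\,\bar\eta F=n_0+2\eta_1\bigl(n_1+2\eta_2(n_2+\cdots)\bigr)$$
with finitely many $n_i\in\NN$ and $\eta_i\in\{\eta,\bar\eta\}$. Now apply Lemma \ref{horner} repeatedly.
\end{proof}

\subsection{Cables}
For $g\in\cG$ and $k\ge2$, let $G_k(g)$ be the $(k,1)$-cable of $G(g)$. It is locally trivial by Proposition \ref{splitting}. We need its bars; compare \cite{Pet13}, which treats $\hfk$ for cables of thin knots.

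\begin{lem}\label{cable}
We have $\beta_\ell(G_k(g))=g\,\nu_{k,\ell}$, where
$$\nu_{k,\ell}=\begin{cases}1+(k-1)\eta+\sum_{j=1}^{k-1}(\eta-1)^{2j+1}&\text{if }\ell=1,\\ 1+(k-\ell)\eta&\text{if }2\le\ell<k,\\ \eta&\text{if }\ell=k,\\0&\text{if }\ell>k.\end{cases}$$
\end{lem}
\begin{proof}
We compute $\cfk(G_k(g))/V$ by the pairing theorem of \cite[Chapter 11]{LOT18}. By the formula in that chapter, $\widehat{CFD}$ of the $0$-framed complement of $G(g)$ is a direct sum. One summand has a single generator $x_0$, with $\delta x_0=\rho_{12}x_0$. Each square gives a summand
\begin{gather*}
\delta x_1=\rho_1y_1+\rho_3z_1,\qquad\delta x_2=\rho_{123}y_1+\rho_3z_2,\qquad\delta x_3=\rho_1y_2,\\
\delta x_4=\rho_{123}y_2,\qquad\delta z_1=\rho_2x_3,\qquad\delta z_2=\rho_2x_4.
\end{gather*}
The module $CFA^-$ of the cabling pattern is given in \cite[Section 4.1]{Hom14}. It has generators $a$ and $b_j,b'_j$ for $1\le j\le k-1$, where $b'_j$ is called $b_{2k-j-1}$ there. With the convention $b_k=b'_k=0$, the operations which pair nontrivially with the above are
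\begin{gather*}
m_2(a,\rho_1)=b'_1,\qquad m_3(a,\rho_3,\rho_2)=U^ka,\qquad m_4(a,\rho_3,\rho_2,\rho_1)=Ub_1,\\
m_1(b_j)=U^{k-j}b'_j,\qquad m_3(b_j,\rho_2,\rho_1)=Ub_{j+1},\qquad m_3(b'_j,\rho_2,\rho_1)=b'_{j+1}.
\end{gather*}
Thus $ax_0$ generates the free summand, and each square contributes the complex
\begin{gather*}
\partial(ax_1)=b'_1y_1+U^kax_3+Ub_1y_2,\qquad\partial(ax_2)=U^kax_4,\qquad\partial(ax_3)=b'_1y_2,\\
\partial(b_jz_1)=U^{k-j}b'_jz_1+Ub_{j+1}y_2,\qquad\partial(b'_jz_1)=b'_{j+1}y_2,\\
\partial(b_ju)=U^{k-j}b'_ju\quad\text{for }u\in\{y_1,y_2,z_2\}.
\end{gather*}
Its homology is the direct sum of the following cyclic modules. The gradings are listed for an unshifted square.
$$\begin{array}{l|c|c|l}
\text{generator}&\text{length}&\gr_z&\text{range}\\\hline
ax_4&k&0&\\
b'_jz_2&k-j&0&1\le j\le k-1\\
b_1y_2+U^{k-1}ax_3&k&-1&\\
b'_jy_1&k-j&-1&2\le j\le k-1\\
b_{j+1}y_2+U^{k-j-1}b'_jz_1&1&-2j-1&1\le j\le k-1
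\end{array}$$

To check the gradings, use the group of \cite[Section 11.1]{LOT18}, with product
$$(m;i,j)(m';i',j')=(m+m'+ij'-ji';\,i+i',\,j+j').$$
We have $\gr(a)=(0;0,0)$ and $\gr(b'_j)=(-\frac12;j-\frac12,-\frac12)$, modulo $(-\frac12;0,1)$ on the left. Modulo $(-\frac12;-1,0)$ on the right, we have $\gr(x_i)=(\gr_w(x_i)-\frac32A(x_i);0,-A(x_i))$ and
$$\gr(y_1)=(-\tfrac12;-\tfrac12,\tfrac12),\qquad\gr(z_1)=(-\tfrac12;\tfrac12,-\tfrac12),\qquad\gr(z_2)=(\tfrac12;\tfrac12,\tfrac12).$$
The double coset of $(m;i,j)$ corresponds to $\gr_z=m+ij+(j-i)/2$. This gives $\gr_z(ax_i)=\gr_z(x_i)$, and the other entries of the table.

Counting the bars of length at least $\ell$, and substituting $t^{-1}=\eta-1$, gives $\nu_{k,\ell}$.
\end{proof}

\subsection{Matched families}
\begin{prop}\label{families}
Let $\gamma_3,\gamma_4,\dots$ be non-negative integers, almost all zero, with $\gamma_3>0$. For every $m$ there are pairwise matched locally trivial knots $K_1,\dots,K_m$ for which the numbers $\sum_{\ell\ge3}\gamma_\ell|\beta_\ell(K_i)|$ are pairwise distinct.
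\end{prop}
\begin{proof}
For $k\ge3$, put
$$\sigma_k=\sum_{\ell\ge3}\nu_{k,\ell}=(k-3)+\Bigl(1+\binom{k-2}{2}\Bigr)\eta,\qquad\varphi(k)=\frac{1}{|\sigma_k|}\sum_{\ell\ge3}\gamma_\ell|\nu_{k,\ell}|.$$
We have $|\nu_{k,\ell}|\le2k$ for $\ell\ge3$, whereas $|\sigma_k|$ grows quadratically. So $\varphi(k)$ is positive and tends to zero. Choose $k_1,\dots,k_m\ge3$ at which its values are distinct.

Let $f_i=\eta^2\prod_{j\ne i}\sigma_{k_j}$, and consider the $4m$ polynomials in $\eta$
$$f_i,\qquad f_i\nu_{k_i,2}/\eta,\qquad f_i\nu_{k_i,1}/\eta,\qquad f_i\nu_{k_i,2}\nu_{2,1}/\eta^2.$$
Each is the product of a nonzero polynomial with non-negative coefficients and at most one factor $\nu_{k,1}$. As a function of real $\eta$, this factor has positive derivative and takes the value $k$ at $\eta=1$. Hence all $4m$ polynomials are admissible. By Lemma \ref{realise}, there is a single multiplier $\mu=c\,\bar\eta(1+\eta)^M$ which takes all of them into $\cG$.

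Put $g_i=\mu f_i$, and define
\begin{align*}
X_i&=G_{k_i}(g_i),&X_i^\circ&=G(g_i\nu_{k_i,1}/\eta),\\
Z_i&=G_2(g_i\nu_{k_i,2}/\eta),&Z_i^\circ&=G(g_i\nu_{k_i,2}\nu_{2,1}/\eta^2).
\end{align*}
By Lemma \ref{cable},
$$\beta_1(X_i^\circ)=\beta_1(X_i),\qquad\beta_1(Z_i^\circ)=\beta_1(Z_i),\qquad\beta_2(Z_i)=\beta_2(X_i).$$
Moreover, all bars of $X_i^\circ$ and $Z_i^\circ$ have length one, and all bars of $Z_i$ have length at most two. Let $K_i$ be the connected sum of $X_i$, of $Z_i^\circ$, and of all the $X_j^\circ$ and $Z_j$ with $j\ne i$. By \eqref{multiplicative},
\begin{align*}
1+\bar\eta\beta_1(K_i)&=\prod_{j=1}^m\bigl(1+\bar\eta\beta_1(X_j)\bigr)\bigl(1+\bar\eta\beta_1(Z_j)\bigr),\\
1+\bar\eta\beta_2(K_i)&=\prod_{j=1}^m\bigl(1+\bar\eta\beta_2(X_j)\bigr),
\end{align*}
and $\beta_\ell(K_i)=g_i\nu_{k_i,\ell}$ for $\ell\ge3$. In particular,
$$\sum_{\ell\ge3}\beta_\ell(K_i)=g_i\sigma_{k_i}=\mu\eta^2\prod_{j=1}^m\sigma_{k_j}=:\Theta.$$
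Neither $\Theta$ nor the two products depend on $i$, so the knots are matched. Finally, $\sum_{\ell\ge3}\gamma_\ell|\beta_\ell(K_i)|=|\Theta|\,\varphi(k_i)$, and these numbers are distinct.
\end{proof}

Matched knots have the same $\beta_1$, $\beta_2$ and $\sum_{\ell\ge1}\beta_\ell$. So \eqref{dimension} gives:

\begin{cor}\label{distinguish}
Let $C$ be the complex of a knot in a rational homology sphere, and suppose that $C/V$ has a bar of length at least three. For every $m$ there are pairwise matched knots $K_1,\dots,K_m$ for which the numbers $w(K_i,C)$ are pairwise distinct.\qed
\end{cor}

\section{Proof of theorems}\label{proofs}
It remains to find a link which is narrow enough for Proposition \ref{forget}, but which acquires a bar of length three after surgery.

Let $J_0=T_{2,3;2,5}\,\#-T_{4,5}$, where $T_{2,3;2,5}$ is the $(2,5)$-cable of the right-handed trefoil. Dualising \cite[Lemma 2.1]{Hom16}, the complex $\cfk(J_0)$ has a direct summand with generators $x_0,x_1,x_2$ in Alexander gradings $-2,0,2$, and with differential
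$$\partial x_0=U_J^2x_1,\qquad\partial x_2=V_J^2x_1.$$
The complementary summand becomes contractible when either variable is inverted. Let $K'\cup J$ be obtained from $T_{2,4}$ by tying $J_0$ into the component $J$.

The following calculation is an instance of the filtered mapping cone for cables of a meridian, studied by Zhou \cite{Zho22} following Truong \cite{Tru19}. We derive it from \ref{S1}.

\begin{lem}\label{longbar}
The complex $\cfk(S^3_{-3}(J),K')/V$ has a bar of length three.
\end{lem}
\begin{proof}
As $V$ acts injectively on $H_2$, we have
$$\cfl(K'\cup J)/V\simeq(H_2/V)\otimes_{\FF[U_J,V_J]}\cfk(J_0).$$
From the description by monomials, $H_2/V$ is free over $\FF[U]$, with basis
$$q_j=U_J^{-j}e_2\quad(j\le0),\qquad q_1=e_1,\qquad q_j=V_J^{j-2}e_0\quad(j\ge2).$$
The nonzero actions of $U_J$ and $V_J$ are
$$U_Jq_j=q_{j-1}\ \ (j\le0),\qquad V_Jq_0=Uq_1,\qquad V_Jq_1=Uq_2,\qquad V_Jq_j=q_{j+1}\ \ (j\ge2).$$
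Index the Alexander gradings of $J$ by $s=A_J+1$. In grading $s$, the distinguished summand of $\cfk(J_0)$ contributes the $\FF[U]$-basis $q_{s+2}x_0,\ q_sx_1,\ q_{s-2}x_2$.

In each grading $s$, both localisations of the complex are homotopy equivalent to $\FF[U]$, and a homogeneous equivalence is unique up to homotopy. So in the mapping cone $\cX(K';J)/V$ for the framing $-3$, we may replace the target by a product of copies $\FF[U]f_s$. We may then take
\begin{gather*}
v(q_0x_0)=U^2f_{-2},\qquad v(q_1x_0)=Uf_{-1},\qquad v(q_jx_0)=f_{j-2}\quad(j\ge2),\\
h(q_{s-2}x_2)=f_{s-3}\quad(s\le2),
\end{gather*}
with $v$ and $h$ zero on the remaining basis elements and on the complementary summand.

The four elements $q_0x_2$, $q_1x_0$, $q_2x_1$ and $f_{-1}$ span a direct summand of the mapping cone, with differential
$$q_0x_2\longmapsto U^2q_2x_1+f_{-1},\qquad q_1x_0\longmapsto Uf_{-1}.$$
Its homology is $\FF[U]/U^3$, and the lemma follows from \ref{S1}.
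\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $K'\cup J$ be as above, and let $C''=\cfk(S^3_{-3}(J),K')$. By Lemma \ref{longbar} and Corollary \ref{distinguish}, there are matched knots $K_1,\dots,K_m$ with distinct values of $w(K_i,C'')$. Put
$$L_i=D(K_i\#K')\cup J.$$
These links have linking number zero, since the Whitehead pattern has winding number zero.

The link Floer homology of $T_{2,4}$ is supported in $A\in\{-1,0,1\}$, and tensoring with $\cfk(J_0)$ along $J$ does not change the values of $A$. So Proposition \ref{forget} gives the first statement. Proposition \ref{surgeryrank}, with $p=-3$, gives the second.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bordered}]
Add $h-2$ split unknots to each link of Theorem \ref{main}. By the K\"unneth formula, the link Floer complexes remain equivalent. The surgery $Y_i$ with coefficients $(1,-3,1,\dots,1)$ is the manifold considered in that theorem.

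Pair $\bsa(S^3-L_i,\Lambda)$ with bounded type $D$ structures for the $h$ solid tori which produce $Y_i$. These depend on $\Lambda$, but not on $i$. By the pairing theorem of \cite{Zar09}, the result computes the sutured Floer homology of $Y_i$ with $h$ balls removed, which has dimension $2^{h-1}\dim\hfh(Y_i)$. Quasi-isomorphic multi-modules would give equal dimensions, so no two are quasi-isomorphic. The statement for $\poly$ follows from \cite[Theorem 1]{Hoc18}, and the case $h=1$ is \cite[Chapter 11]{LOT18}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{satellite}]
The complex $C=\cfk(T_{4,5})$ is the staircase with steps $1,3,2,2,3,1$, so $C/V$ has a bar of length three. Choose matched knots $K_1,\dots,K_m$ by Corollary \ref{distinguish}. Let $\mu_i$ be a meridian of $K_i$, and let $P_i$ be the knot $D(K_i)$ in the solid torus complementary to $\mu_i$.

The pattern link $D(K_i)\cup\mu_i$ is the link of Proposition \ref{forget} with $K'\cup J$ a Hopf link. Hence these links have equivalent complexes. On the other hand, $P_i(T_{4,5})=D(K_i\#T_{4,5})$. Applying Theorem \ref{formula} with $K'=T_{4,5}$ and $J=\varnothing$ gives
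$$\dim\hfk(P_i(T_{4,5}))=\dim\hfk(D(T_{4,5}))+4\,w(K_i,C),$$
and these numbers are distinct.
\end{proof}

\begin{rmk}
The construction is effective, but the knots supplied by Lemma \ref{realise} are large, and all of our links are satellites. We do not know whether there are small or hyperbolic examples.
\end{rmk}

\begin{thebibliography}{GLM18}

\bibitem[Ave10]{Ave10}
M.~Avenda\~no.
\newblock Descartes' rule of signs is exact!
\newblock {\em J. Algebra}, 324:2884--2892, 2010.

\bibitem[CZZ24]{CZZ24}
D.~Chen, I.~Zemke, and H.~Zhou.
\newblock L-space satellite operators and knot Floer homology.
\newblock arXiv:2412.05755.

\bibitem[CZZ26]{CZZ26}
D.~Chen, I.~Zemke, and H.~Zhou.
\newblock The link surgery modules of 2-component L-space links.
\newblock arXiv:2601.00253.

\bibitem[GLM18]{GLM18}
E.~Gorsky, B.~Liu, and A.~H. Moore.
\newblock Surgery on links of linking number zero and the Heegaard Floer $d$-invariant.
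\newblock arXiv:1810.10178.

\bibitem[Han23]{Han23}
J.~Hanselman.
\newblock Knot Floer homology as immersed curves.
\newblock Preprint, 2023.

\bibitem[Hed07]{Hed07}
M.~Hedden.
\newblock Knot Floer homology of Whitehead doubles.
\newblock {\em Geom. Topol.}, 11:2277--2338, 2007.

\bibitem[HL19]{HL19}
M.~Hedden and A.~S. Levine.
\newblock A surgery formula for knot Floer homology.
\newblock arXiv:1901.02488.

\bibitem[Hoc18]{Hoc18}
T.~Hockenhull.
\newblock Holomorphic polygons and the bordered Heegaard Floer homology of link complements.
\newblock arXiv:1802.02443, 2018.

\bibitem[Hom14]{Hom14}
J.~Hom.
\newblock Bordered Heegaard Floer homology and the tau-invariant of cable knots.
\newblock {\em J. Topol.}, 7:287--326, 2014.

\bibitem[Hom16]{Hom16}
J.~Hom.
\newblock A note on the concordance invariants epsilon and upsilon.
\newblock {\em Proc. Amer. Math. Soc.}, 144:897--902, 2016.

\bibitem[KP18]{KP18}
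M.~H. Kim and K.~Park.
\newblock An infinite-rank summand of knots with trivial Alexander polynomial.
\newblock {\em J. Symplectic Geom.}, 16, 2018.

\bibitem[LOT18]{LOT18}
R.~Lipshitz, P.~Ozsv\'ath, and D.~Thurston.
\newblock Bordered Heegaard Floer homology.
\newblock {\em Mem. Amer. Math. Soc.}, 254(1216), 2018.

\bibitem[MO10]{MO10}
C.~Manolescu and P.~Ozsv\'ath.
\newblock Heegaard Floer homology and integer surgeries on links.
\newblock arXiv:1011.1317.

\bibitem[OS08a]{OS08a}
P.~Ozsv\'ath and Z.~Szab\'o.
\newblock Holomorphic disks, link invariants and the multi-variable Alexander polynomial.
\newblock {\em Algebr. Geom. Topol.}, 8:615--692, 2008.

\bibitem[OS08b]{OS08b}
P.~Ozsv\'ath and Z.~Szab\'o.
\newblock Knot Floer homology and integer surgeries.
\newblock {\em Algebr. Geom. Topol.}, 8:101--153, 2008.

\bibitem[Pet13]{Pet13}
I.~Petkova.
\newblock Cables of thin knots and bordered Heegaard Floer homology.
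\newblock {\em Quantum Topol.}, 4:377--409, 2013.

\bibitem[Tru19]{Tru19}
L.~Truong.
\newblock A refinement of the Ozsv\'ath--Szab\'o large integer surgery formula and knot concordance.
\newblock arXiv:1904.00288.

\bibitem[Zar09]{Zar09}
R.~Zarev.
\newblock Bordered Floer homology for sutured manifolds.
\newblock arXiv:0908.1106.

\bibitem[Zem21]{Zem21}
I.~Zemke.
\newblock Bordered manifolds with torus boundary and the link surgery formula.
\newblock arXiv:2109.11520.

\bibitem[Zem23]{Zem23}
I.~Zemke.
\newblock A general Heegaard Floer surgery formula.
\newblock arXiv:2308.15658.

\bibitem[Zho22]{Zho22}
H.~Zhou.
\newblock A filtered mapping cone formula for cables of the knot meridian.
\newblock arXiv:2208.11289.

\end{thebibliography}
\end{document}
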